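# Robust Chaos and the Critical Damping in ac-Driven Semiconductor Superlattices

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the balance equations for miniband electrons in a semiconductor superlattice (SSL), coupled to their self-consistent field and driven by a periodic external field. Dissipative chaos in these equations has so far been inferred from simulations and approximate reductions. We prove that it occurs, and we find the damping at which it ends. Let $\omega_0$ be the frequency of small cooperative oscillations. For every even $N$, an arbitrarily weak monochromatic field of frequency near $\omega_0/N$ produces, at suitably weak damping, a Lorenz-type attractor. On an open set of parameters, *every* trajectory near this attractor has a positive Lyapunov exponent. In strong fields the equations converge to an explicit map, which yields strange attractors for *any* positive relaxation rates once $\omega_0$ is large enough. Finally, for equal scattering rates $\gamma$ and no field relaxation, no periodic field produces chaos if $\gamma>2\omega_0$, while some periodic field does if $\gamma<2\omega_0$. The first half of this statement proves a conjecture of Alekseev and Kusmartsev.

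## I. INTRODUCTION

Since the work of Esaki and Tsu [1], the miniband of a semiconductor superlattice has been a standard setting for nonlinear transport. For a sinusoidal miniband with constant relaxation rates, the mean velocity and energy of the electrons obey a closed pair of balance equations [2].

Alekseev, Berman, Campbell, Cannon, and Cargo [3] coupled these equations to the self-consistent field and found numerically that an ac field can make the motion chaotic. Their simulations suggested three requirements:

1. The driving frequency $\Omega$ should be near the cooperative frequency $\omega_E$.
2. It should also be near the Stark frequency $\omega_s$, which measures the field amplitude.
3. The relaxation rates should not exceed about $0.2\,\omega_E$.

They also observed that the undriven system is a Lorenz model which, lacking population inversion, cannot reach its chaotic regime.

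Later studies found spontaneous dc voltages and further chaotic regimes [4,5]. Alekseev and Kusmartsev [6] reduced the equations approximately to a damped pendulum, to which they applied Melnikov's method and a theorem of Levi [7]. They conjectured that the full equations have no strange attractor, at any driving frequency, once the scattering rate exceeds twice the frequency of small oscillations. Isohätälä and Alekseev [8] showed by averaging that the pseudo-spin length, which the pendulum description eliminates, causes a Hopf instability. They followed the resulting route to chaos numerically. To our knowledge, neither the existence of chaos in the full dissipative equations nor the conjecture of Ref. [6] has been proved.

In the present study we prove both, and we go beyond the numerical picture in three ways. We obtain chaos that is free of periodic windows, at arbitrarily weak fields. We obtain strange attractors for arbitrary positive relaxation rates. We also show that the conjectured damping threshold is exact when all periodic waveforms are allowed.

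Three sections follow. Section II sets out the equations and an averaging principle. Section III treats the weak field, strong field, and overdamped limits in turn. Section IV compares the results with the three requirements above and lists what remains open.

## II. BALANCE EQUATIONS AND THEIR BASIC PROPERTIES

In the scaled variables of Ref. [3], the equations are

$$
\dot v=Ew-\gamma_v v,\qquad \dot w=-Ev-\gamma_\varepsilon(w-w_0),\qquad \dot u=\omega_E^2v-\alpha u. \tag{1}
$$

Here $v$ is the mean velocity, $w$ is the mean energy measured from the miniband center, and $w_0\in[-1,0)$ is its thermal value. The total field $E=u+E_{ext}(t)$ is the sum of the self-consistent and external fields. The relaxation rates satisfy $\gamma_v,\gamma_\varepsilon>0$ and $\alpha\ge0$. Except in Sec. III C, we take $E_{ext}=\omega_s\cos\Omega t$.

Introducing

$$
z=X+iY=\frac{w+iv}{w_0},\quad \omega_0=\omega_E|w_0|^{1/2},\quad \Gamma=\frac{\gamma_v+\gamma_\varepsilon}{2},\quad \delta=\frac{\gamma_v-\gamma_\varepsilon}{2},
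$$

we obtain

$$
\dot z=(iE-\Gamma)z+\delta z^*+\gamma_\varepsilon,\qquad \dot u=-\omega_0^2Y-\alpha u. \tag{2}
$$

The temperature now enters only through $\omega_0$. The identity

$$
\frac12\frac{d}{dt}|z|^2=\gamma_\varepsilon(X-X^2)-\gamma_vY^2 \tag{3}
$$

shows that $z$ stays bounded and that solutions exist for all positive times. If $\alpha>0$, then $u$ is bounded as well. Phase volume contracts at the constant rate $\gamma_v+\gamma_\varepsilon+\alpha$.

For a monochromatic field, Eqs. (2) are invariant under the reflection $(z,u)\to(z^*,-u)$ combined with a time shift of half a period. We write $P$ for the evolution over half a period followed by this reflection, so that $P^2$ is the period map. If $\Phi_t$ is the flow, the maximal Lyapunov exponent of a trajectory is $\lambda=\liminf_{t\to\infty}t^{-1}\ln\|D\Phi_t\|$.

We shall use the following standard *averaging principle*. On a fixed time interval, consider a sequence of systems
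$$\dot x=\sum_jc_j^{(n)}(t)V_j(x,\mu),$$
with finitely many smooth fields $V_j$ and parameters $\mu$. Suppose that the $|c_j^{(n)}|$ are bounded by one integrable function, that $\int_0^tc_j^{(n)}\to\int_0^tc_j$ for every $t$, and that the solutions of the limiting system exist throughout the interval. Then the flow maps converge, with all derivatives in $(x,\mu)$, uniformly on bounded sets.

Indeed, the primitives converge uniformly by equicontinuity. Integration by parts then gives $\int_0^t(c_j^{(n)}-c_j)V_j\to0$ uniformly along the limiting solutions, and Gronwall's inequality gives convergence of the flows. The same argument applies to the variational equations.

## III. CHAOTIC AND REGULAR DYNAMICS OF THE SUPERLATTICE

The three subsections are independent, and auxiliary symbols are local to each. Every result concerns the exact Eqs. (1).

### A. The Weak Field (Lorenz) Limit

We first show that a weak ac field can take the place of the missing population inversion.

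**Result A.** *Fix an even integer $N\ge2$. For every sufficiently small $F>0$, and then every sufficiently small $\eta>0$, there is a frequency*

$$
\Omega=\frac{\omega_0}{N}\left[1-\frac{17F^2}{32(N^2-1)^2}+O(F^4)+O(\eta)\right] \tag{4}
$$

*with the following property. For*

$$
(\gamma_v,\gamma_\varepsilon,\alpha)=\frac{\eta\Omega}{3}(17,8,16),\qquad \omega_s=\frac{F\Omega^2}{\sqrt{\Omega^2+\alpha^2}}, \tag{5}
$$

*an iterate of the period map sends the closure of some nonempty bounded open set $\mathcal U$ into $\mathcal U$. Every trajectory starting in $\mathcal U$ has $\lambda\ge c\gamma_\varepsilon$, where $c>0$ is an absolute constant. The conclusion persists under all sufficiently small changes of all the parameters.*

We shall locate a fixed point of $P$ with multipliers $(-1,-1,1)$. That such points can have Lorenz normal forms is known from Ref. [9]. Our task is to show that the SSL possesses one with suitable coefficients.

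Write $(\gamma_v,\gamma_\varepsilon,\alpha)=\eta\Omega(g_v,g_\varepsilon,g_\alpha)$, and put
$$\kappa=\omega_0^2/\Omega^2,\qquad \kappa z=re^{i\theta},\qquad p=E/\Omega,\qquad s=\Omega t+\arctan(\alpha/\Omega).$$
With primes denoting $d/ds$, Eqs. (2) become

$$
\begin{aligned}
\theta'&=p-\eta\left[g_\varepsilon\kappa/r+(g_v-g_\varepsilon)\cos\theta\right]\sin\theta,\\
p'&=-r\sin\theta+F\cos s-\eta g_\alpha p,\\
r'&=\eta\left[g_\varepsilon\kappa\cos\theta-r(g_\varepsilon\cos^2\theta+g_v\sin^2\theta)\right].
\end{aligned} \tag{6}
$$

In these variables $P$ is the flow over $0\le s\le\pi$ followed by $\Sigma=\mathrm{diag}(-1,-1,1)$.

#### 1. The even resonances

At $\eta=0$, $r$ is constant and $\theta''+r\sin\theta=F\cos s$. The operator $d^2/ds^2+N^2$ is invertible on functions containing only odd harmonics. Hence, near $(r,F)=(N^2,0)$, there is a unique small solution $\vartheta$ with $\vartheta(s+\pi)=-\vartheta(s)$. It is analytic in $(r,F)$, even in $s$, and odd in $F$. Small deviations from it obey Hill's equation

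$$
\xi''+r\cos\vartheta(s)\,\xi=0. \tag{7}
$$

Let $M(r,F)$ be its transfer matrix over $[0,\pi]$ in the variables $(\xi,\xi'/N)$. We have $\det M=1$. Since the coefficient in (7) is even and $\pi$-periodic, we also have $M_{11}=M_{22}$. At $(N^2,0)$,

$$
M=I,\qquad \partial_rM_{12}=-\partial_rM_{21}=\pi/2N. \tag{8}
$$

Thus $M_{12}$ and $M_{21}$ each vanish on an analytic curve $r(F)$ through this point. We claim that *the two curves are distinct*.

Suppose they coincide. Then $M=I$ along the common curve, and all solutions of (7) are $\pi$-periodic there. Choose the solution whose Fourier coefficients at $e^{-iNs}$ and $e^{iNs}$ are $1$ and $0$. It is analytic in $F$. By induction, the coefficients of $F^j$ in $\vartheta$ and in $e^{iNs}\xi$ are trigonometric polynomials of degree at most $j$.

As in the classical calculation of instability intervals [10], retain at each order only the highest harmonic $F^je^{ijs}$. This operation respects products and replaces $r(F)$ by $N^2$. With $\zeta=Fe^{is}/[4(N^2-1)]$, it produces formal series

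$$
\vartheta\to2\phi=2(\zeta+\phi_3\zeta^3+\cdots),\quad \cos2\phi=1+\sum_{j\ge1}c_j\zeta^{2j},\quad e^{iNs}\xi\to\sum_{l\ge0}\xi_l\zeta^{2l},
$$

where $\xi_0=1$. Let $[\,\cdot\,]_j$ denote the coefficient of $\zeta^j$. The pendulum equation and Eq. (7) give

$$
(N^2-j^2)\phi_j=N^2\left[\phi-\tfrac12\sin2\phi\right]_j\qquad(j=3,5,\dots), \tag{9}
$$

$$
4l(N-l)\,\xi_l=-N^2\sum_{j=1}^{l}c_j\xi_{l-j}. \tag{10}
$$

At $l=N$ the left side of (10) vanishes. Eliminating $\xi_1,\dots,\xi_{N-1}$, we find that the following sum must be zero:

$$
S=\sum_{n\ge1}\ \sum_{0=l_0<l_1<\dots<l_n=N}\ \prod_{i=1}^{n}c_{l_i-l_{i-1}}\prod_{i=1}^{n-1}\frac{-N^2}{4l_i(N-l_i)}. \tag{11}
$$

For $N=2$ one finds $\phi_3=-8/15$, $c_1=-2$, $c_2=14/5$, and $S=-6/5$. For general $N$ we exclude cancellation by counting powers of two.

Let $\operatorname{ord}x$ be the exponent of 2 in a rational number $x$. By Legendre's formula, both $4^j/(2j)!$ and $4^j/(2j+1)!$ have order equal to the number of ones in the binary expansion of $j$. Since $N^2-j^2$ is odd in (9), induction gives $\operatorname{ord}\phi_j\ge1$ for $j\ge3$. Consequently

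$$
\tfrac12(\cos2\phi-1)\equiv\zeta^2+\zeta^4+\zeta^8+\cdots\pmod 2 .
$$

Thus $\operatorname{ord}c_j\ge1$, with equality when $j$ is a power of two.

Put $k=\operatorname{ord}N$. Each term of (11) has order at least

$$
1+\sum_{i=1}^{n-1}d(l_i),\qquad d(l)=2k-1-\operatorname{ord}l-\operatorname{ord}(N-l). \tag{12}
$$

If $2^k$ divides $l$, then $d(l)\le-1$. Otherwise $\operatorname{ord}l=\operatorname{ord}(N-l)\le k-1$, and $d(l)\ge1$. The bound (12) therefore has a unique minimum, reached when the $l_i$ are exactly the multiples of $2^k$. In that term every step equals $2^k$, so the bound is attained.

One term of (11) thus has strictly smaller order than all the others, and $S\ne0$. This contradiction proves the claim.

By analyticity, the two curves are separated for all small $F>0$. Call the lower one $r_0(F)$. A quarter turn of the coordinates interchanges $M_{12}$ and $-M_{21}$, and by (8) both increase with $r$. Making this turn if necessary, we have

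$$
M(r_0(F),F)=\begin{pmatrix}1&-\pi h\\0&1\end{pmatrix},\qquad h=h(F)>0. \tag{13}
$$

#### 2. Reduction to the Lorenz equations

We now restore the damping. We seek a fixed point $(\theta_*,p_*,r_*)$ of $P$, treating $(r_*,F,\eta)$ as parameters and $(\theta_*,p_*,\kappa)$ as unknowns. Divide the third fixed-point equation by $\eta$. At the base parameters $(N^2,0,0)$ the equations have the solution $(0,0,N^2)$, with Jacobian $\mathrm{diag}(-2,-2,\pi g_\varepsilon)$. The implicit function theorem gives an analytic family of fixed points.

Use the local coordinates
$$(x,y,\rho)=\big(\theta-\theta_*,\ (p-p_*)/N,\ r-r_*\big),$$
with the quarter turn if it was needed. At the base parameters $DP=\Sigma$.

A linear change, analytic in the parameters, separates the eigenvalues near $-1$ from the one near $+1$. A quadratic change then removes all quadratic terms that do not commute with $\Sigma$. This is possible because, on those terms, the homological operator at the base parameters is multiplication by $\pm2$.

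These changes have two useful properties. At $F=0$ they are the identity, since $P$ then commutes with $\Sigma$. At $\eta=0$ they leave both the conserved coordinate $\rho$ and the block $M$ unchanged.

Give $x$ weight 1 and $y,\rho$ weight 2, and let $O_j$ denote terms of weight at least $j$. The map $\Sigma P$ then reads

$$
\begin{aligned}
x_+&=\mathcal M_{11}x+\mathcal M_{12}y+O_3,\\
y_+&=\mathcal M_{21}x+\mathcal M_{22}y-\pi Ax\rho+\pi Bx^3+O_4,\\
\rho_+&=\rho-\pi\eta\,(\beta\rho+Dx^2+O_3).
\end{aligned} \tag{14}
$$

All coefficients are analytic in the parameters, and $\mathcal M=M$ at $\eta=0$.

Their base values follow from the undriven system. The free pendulum has frequency
$$N+\frac{\rho}{2N}-\frac{N(x^2+y^2)}{16}+\cdots,$$
which determines $A$ and $B$. The last of Eqs. (6) reduces to
$$\rho'=-\eta\left[g_\varepsilon\rho+N^2(g_v-g_\varepsilon/2)\theta^2+\cdots\right],$$
and $\theta^2$ has mean $(x^2+y^2)/2$ to leading order. Both expressions are unaffected by the quarter turn. Hence, at the base parameters,

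$$
A=\frac1{2N},\qquad B=\frac N{16},\qquad \beta=g_\varepsilon,\qquad D=\frac{N^2}{4}(2g_v-g_\varepsilon). \tag{15}
$$

Fix a small $F>0$ and a real number $m$. By (8) we can choose $r_*=r_0(F)+O(\eta)$ so that $\mathcal M_{21}=\pi\eta^2m$. Then

$$
\mathcal M_{12}=-\pi h+O(\eta),\qquad \mathcal M_{ii}=1-\pi\eta\,\ell_i+O(\eta^2).
$$

The numbers $\ell_1,\ell_2$ do not depend on $m$, which affects $r_*$ only at order $\eta^2$. The determinant of $DP$ at the fixed point is $\exp[-\pi\eta(g_v+g_\varepsilon+g_\alpha)]$, so

$$
\ell_1+\ell_2=g_v+g_\varepsilon+g_\alpha-\beta. \tag{16}
$$

From here on, $A,B,\beta,D$ are evaluated at $(r_0(F),F,0)$.

After the rescaling $(x,y,\rho)\to(\eta x,\eta^2y,\eta^2\rho)$, the map (14) becomes $\mathrm{id}+\pi\eta\mathcal V+O(\eta^2)$, in $C^1$ on bounded sets. The vector field $\mathcal V$ is

$$
\dot x=-\ell_1x-hy,\qquad \dot y=mx-\ell_2y-Ax\rho+Bx^3,\qquad \dot\rho=-\beta\rho-Dx^2. \tag{17}
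$$

Since $\mathcal V$ commutes with $\Sigma$, the period map is $P^2=\mathrm{id}+2\pi\eta\mathcal V+O(\eta^2)$.

Choose $m$ so that $hm+\ell_1\ell_2=-270$, and put $U=\sqrt{hB}\,x$ and $W=-hA\rho$. Equations (17) become

$$
\ddot U+(\ell_1+\ell_2)\dot U=270\,U-U^3-UW,\qquad \dot W=-\beta W+\frac{AD}{B}U^2. \tag{18}
$$

The small quantity $h$ has dropped out. By (15) and (16), as $F\to0$,

$$
\left(\ell_1+\ell_2,\ \beta,\ \frac{AD}{B}\right)\to\left(g_v+g_\alpha,\ g_\varepsilon,\ 4g_v-2g_\varepsilon\right)=\left(11,\ \frac83,\ \frac{52}3\right)
$$

for the rates (5). With these limiting values, the substitution
$$U=\mathsf x/\sqrt2,\qquad \dot U=10(\mathsf y-\mathsf x)/\sqrt2,\qquad W=10\mathsf z-\mathsf x^2/2$$
turns (18) into the Lorenz equations at their classical parameters:

$$
\dot{\mathsf x}=10(\mathsf y-\mathsf x),\qquad \dot{\mathsf y}=28\mathsf x-\mathsf y-\mathsf x\mathsf z,\qquad \dot{\mathsf z}=\mathsf x\mathsf y-\tfrac83\mathsf z. \tag{19}
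$$

#### 3. Persistence of the attractor

We use Tucker's theorem in its singular-hyperbolic form [11]. The flow $\varphi_t$ of (19) has a compact attractor with a trapping neighborhood. Over the attractor there is a continuous invariant splitting $E^s\oplus E^{cu}$, of dimensions one and two. The line $E^s$ is uniformly contracted and dominated by $E^{cu}$, and areas in $E^{cu}$ grow at a uniform exponential rate. We transfer this structure to the SSL by the argument of Turaev and Shilnikov [12].

Extend the splitting continuously to a neighborhood of the attractor. Call a plane *admissible* if it is the graph of a linear map $E^{cu}\to E^s$ of norm at most 1. For a large time $T_0$ and a small trapping neighborhood $\mathcal U$, the map $\varphi_{T_0}$ has three properties on $\overline{\mathcal U}$:

- It sends $\overline{\mathcal U}$ into $\mathcal U$.
- It sends admissible planes to graphs of norm less than 1.
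- It multiplies areas in admissible planes by more than 4.

These conditions are open in the $C^1$ topology. Any map $\mathcal G$ satisfying them has $\|D\mathcal G^j\|\ge2^j$ at every point of $\mathcal U$.

Choose $F$ so small that the time-$T_0$ map of (18) satisfies them. Let $n=\lfloor T_0/2\pi\eta\rfloor$. As $\eta\to0$, the iterate $P^{2n}$ converges to that map in $C^1$, by the convergence of Euler's method for the system and its variational equations. Hence $P^{2n}$ satisfies the three conditions for small $\eta$, and continues to do so at all nearby parameters.

One application of $P^{2n}$ takes a physical time of at most $T_0/\eta\Omega$. At the parameters (5) we therefore have $\lambda\ge\eta\Omega\ln2/T_0$ throughout $\mathcal U$. Any constant $c<3\ln2/8T_0$ serves in a neighborhood of these parameters.

It remains to find $\Omega$. At $\eta=0$ we have $\vartheta=\Theta\cos s+O(F^3)$, where $\Theta=F/(N^2-1)$. First-order perturbation theory in (7) gives $r_0\langle\cos\vartheta\rangle=N^2+O(F^4)$, the brackets denoting a time average. The third fixed-point equation is
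$$g_\varepsilon\kappa\langle\cos\vartheta\rangle=r_0\langle g_\varepsilon\cos^2\vartheta+g_v\sin^2\vartheta\rangle.$$
Thus $\kappa=N^2[1+g_v\Theta^2/2g_\varepsilon+O(F^4)]$. This gives (4) and completes the proof of Result A.

### B. The Strong Field (Kicked Map) Limit

Result A requires particular ratios of the relaxation rates. In strong fields this restriction disappears.

**Result B.** *Fix any $\gamma_v,\gamma_\varepsilon>0$, $\alpha\ge0$, and $\Omega>0$.*

*(B1) Given $k\ge2$, for every sufficiently large $\omega_0$ there is an interval of amplitudes $\omega_s$ for which $P$ has a hyperbolic horseshoe on $k$ symbols.*

*(B2) Suppose that $\Omega<c'\min(\alpha,\Gamma)$, where $c'>0$ is an absolute constant. For every sufficiently large $\omega_0$ there is a set of amplitudes of positive Lebesgue measure for which $P$ has an ergodic Sinai–Ruelle–Bowen (SRB) measure with a positive Lyapunov exponent. This measure gives the time averages for a set of initial conditions of positive volume. As $\omega_0\to\infty$, these amplitudes satisfy*

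$$
\omega_s=\frac{2\omega_0^2\gamma_\varepsilon}{\alpha\Omega}\left(1-e^{-\pi\alpha/\Omega}\right)e^{-\pi\Gamma/\Omega}+O(1). \tag{20}
$$

#### 1. Derivation of the map

A strong field rotates $z$ rapidly except near its own zeros, where the system receives a kick. Replacing resonance crossings by kicks is a familiar idea [13]. Here we must also control the error.

Take $\Omega=1$. Write $\omega_s=a+\nu$, where $a\in\pi/4+2\pi\mathbb Z$ is large and $\nu$ is bounded. Define

$$
z=\gamma_\varepsilon\sqrt{\frac{2\pi}{a}}\,e^{ia\sin t}y,\qquad K=\frac{2\pi\omega_0^2\gamma_\varepsilon}{a},\qquad G(t)=\sqrt{\frac a{2\pi}}\int_0^te^{-ia\sin t'}dt'.
$$

Equations (2) become exactly

$$
\begin{aligned}
\dot y&=\dot G+[i(u+\nu\cos t)-\Gamma]y+\delta e^{-2ia\sin t}y^*,\\
\dot u&=-K\,\mathrm{Im}(\dot G^*y)-\alpha u.
\end{aligned} \tag{21}
$$

We let $a\to\infty$ on $0\le t\le\pi$, with $K$ bounded. The van der Corput estimates show that $G$ is uniformly bounded, and that $|G(t)|\le C/(\sqrt a\cos t)$ for $t<\pi/2$. Stationary phase and the choice of $a$ give $G(\pi)\to1$. Since $G(\pi-t)=G(\pi)-G(t)$, the function $G$ tends to a unit step at $t=\pi/2$.

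We also need $H(t)=\int_0^t\mathrm{Im}(\dot G^*G)\,dt'$. For $t<\pi/2$, the bound on $G$ gives $|\dot H|\le C/\cos t$. On compact subsets of $[0,\pi/2)$, integration by parts gives

$$
\dot G^*G=\frac{i}{2\pi}\left(\sec t-e^{ia\sin t}\right)+O(1/a).
$$

The second half of the interval is covered by the identity
$$H(\pi-t)=H(t)-\mathrm{Im}[G^*(t)G(\pi)],$$
whose two sides have equal derivatives and agree at $t=\pi/2$. It follows that $H(\pi)=0$ and that

$$
H(t)\to H_\infty(t)=\frac1{2\pi}\operatorname{artanh}(\sin t)\qquad(t\ne\pi/2).
$$

Moreover, $|H|$ is bounded by the integrable function $C(1+H_\infty)$.

Now substitute $y=G+\chi$ and $u=U-KH-K\,\mathrm{Im}(G^*\chi)$. The large terms containing $\dot G$ cancel, leaving

$$
\begin{aligned}
\dot\chi&=[i(u+\nu\cos t)-\Gamma]y+\delta e^{-2ia\sin t}y^*,\\
\dot U&=-\alpha u+K\,\mathrm{Im}(G^*\dot\chi).
\end{aligned} \tag{22}
$$

The right sides are polynomials in $(\chi,\chi^*,U,K,\nu)$. Each coefficient is a product of factors $G$, $G^*$, and $\cos t$, with at most one further factor $H$ or $e^{\pm2ia\sin t}$. The averaging principle therefore applies, and the terms containing $e^{\pm2ia\sin t}$ vanish in the limit.

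In terms of $y$ and $\tilde u=u+KH_\infty$, the limiting motion for $t\ne\pi/2$ is

$$
\dot y=[i(\tilde u-KH_\infty+\nu\cos t)-\Gamma]y,\qquad \dot{\tilde u}=-\alpha\tilde u+\alpha KH_\infty .
$$

At $t=\pi/2$ there is a kick, $y\to y+1$ and $\tilde u\to\tilde u-K\,\mathrm{Im}\,y$. These equations can be integrated over the whole interval. Put

$$
q=e^{-\pi\Gamma},\qquad b=e^{-\pi\alpha},\qquad \tau=\int_0^\pi e^{-\alpha t}dt,\qquad L=K\tau.
$$

The motion from just after one kick to just before the next, including the reflection in $P$, is

$$
y\to qy^*e^{-i\psi},\qquad \tilde u\to-b\tilde u+C_2,\qquad \psi=\tau\tilde u-2\nu+C_1.
$$

The constants $C_1,C_2$ depend only on $K$ and $\alpha$. We use as coordinates the values of $(y,\psi)$ just after the kick, which are related to the initial data by a diffeomorphism depending smoothly on $\nu$. The limit of $P$ is then the Ikeda-like map

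$$
y_{n+1}=1+q\,y_n^*e^{-i\psi_n},\qquad \psi_{n+1}=\mu-b\psi_n-L\,\mathrm{Im}\,y_{n+1}. \tag{23}
$$

The parameter $\mu=(1+b)(C_1-2\nu)+\tau C_2$ is a nonconstant affine function of the field amplitude.

Any $L>0$ can be realized, by taking for $a$ the point of $\pi/4+2\pi\mathbb Z$ nearest to $2\pi\omega_0^2\gamma_\varepsilon\tau/L$. As $\omega_0\to\infty$, the exact map $P$ then converges to (23) in $C^3$, jointly in $(y,\psi,\mu)$, on bounded sets.

#### 2. Horseshoes

We use the anti-integrable limit [14]. Divide the second of Eqs. (23) by $L$, and regard the pair as an equation for a bounded two-sided sequence. At $1/L=0$ it has the solutions
$$y_n=\frac1{1-q},\qquad \psi_n=2\pi j_n,$$
for arbitrary $j_n\in\{1,\dots,k\}$. At every one of them the linearized operator is

$$
(\hat y,\hat\psi)\mapsto\left(\hat y_{n+1}-q\hat y_n^*+\frac{iq}{1-q}\hat\psi_n,\ \ \mathrm{Im}\,\hat y_{n+1}\right).
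$$

This operator has a bounded inverse. The second component determines $\mathrm{Im}\,\hat y$. The real part of the first determines $\mathrm{Re}\,\hat y$ by a geometric series, since $q<1$. Its imaginary part then determines $\hat\psi$.

For large $L$ and $|\mu|\le1$, the implicit function theorem gives exactly one orbit near each symbol sequence, with uniform bounds. The linearized operator remains boundedly invertible along these orbits, which is equivalent to uniform hyperbolicity [15]. The resulting horseshoe persists under $C^1$-small perturbations. This proves (B1).

#### 3. Strange attractors

We use the following theorem of Wang and Young [16]. Let $I$ be a closed interval and $\mathbb D$ a closed disk with center $y_c$. Let $\mathcal F_\mu:I\times\mathbb D\to\operatorname{int}I$ be a $C^3$ family, and put $f_\mu=\mathcal F_\mu(\cdot,y_c)$. Assume the following at $\mu=0$.

(a) The map $f_0$ is a Misiurewicz map. It suffices that it have negative Schwarzian derivative, nondegenerate critical points, only repelling cycles, and critical values whose orbits stay away from the critical set.

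(b) Each critical value moves with $\mu$ at a different speed from the point that continues its original itinerary.

(c) At each critical point, the derivative of $\mathcal F_0$ along $\mathbb D$ is nonzero.

Then every family of embeddings of $I\times\mathbb D$ into itself that is sufficiently $C^3$-close to $(\mathcal F_\mu,y_c)$ has an SRB measure, with a positive Lyapunov exponent, for a positive-measure set of $\mu$.

In (23), set $L=\pi/q$, which is the choice expressed by (20). Take $I=[-4,4]$, $\mathbb D=\{|y-1|\le1/5\}$, and $|\mu|\le1/10$. For small $q$ and $b$ the map sends $I\times\mathbb D$ into its interior. It differs by $O(q+b)$ in $C^3$ from $(\mathcal F_\mu,1)$, where

$$
\mathcal F_\mu=\mu+\pi\,\mathrm{Im}(ye^{i\psi}),\qquad f_\mu=\mu+\pi\sin\psi .
$$

The map $f_0$ has negative Schwarzian derivative. Its critical points are nondegenerate and have the orbits $\pm\pi/2\to\pm\pi\to0$, which end at a repelling fixed point. By Singer's theorem [17], applied to $f_0$ as a circle map, a nonrepelling cycle would attract a critical point. There is therefore no such cycle, and (a) holds.

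The critical values move at speed 1. The fixed point moves at speed $-1/(\pi-1)$, so its preimages $\pm\pi$ move at speed $1/(\pi-1)\ne1$. This is (b).

Finally, $\partial\mathcal F_0/\partial\,\mathrm{Re}\,y=\pm\pi$ at the critical points, which is (c).

The condition on $\Omega$ in (B2) makes $q$ and $b$ as small as required. For large $\omega_0$ the theorem then applies to the exact map $P$, which is an embedding because it comes from a flow.

Since $DP$ is close to a matrix of rank one, it contracts all two-dimensional areas. The other two Lyapunov exponents are therefore negative. An ergodic component of the SRB measure, having no zero exponent, governs the time averages on a set of positive volume [18]. This proves (B2).

### C. The Overdamped Limit and the Critical Damping

We now allow $E_{ext}$ to be any bounded, piecewise continuous function of period $T$. We assume the physical ordering $\gamma_v\ge\gamma_\varepsilon$.

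**Result C.** *(C1) Suppose that*

$$
\gamma_v(\gamma_\varepsilon-2\alpha)>4\omega_0^2\qquad\text{or}\qquad\gamma_v\gamma_\varepsilon\ge5\omega_0^2. \tag{24}
$$

*Then, for every amplitude, period, and waveform, each bounded trajectory converges to a solution of period $T$.*

*(C2) If $\gamma_v<2\omega_0$, there is a smooth periodic field of zero mean whose period map has topological entropy at least $\ln2$, both for $\alpha=0$ and for all sufficiently small $\alpha>0$.*

For $\alpha=0$ and $\gamma_v=\gamma_\varepsilon=\gamma$, the two parts meet at

$$
\gamma_c=2\omega_0=2\omega_E|w_0|^{1/2}. \tag{25}
$$

In particular, (C1) contains the conjecture of Ref. [6]. In both proofs we set $\omega_0=1$.

#### 1. Locking above the threshold

We compare two solutions by means of a quadratic form, in the spirit of Refs. [7,19]. The new ingredient is a weight that depends on the pseudo-spin length.

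Let $(\Delta z,\Delta u)$ be the difference of two solutions, and let $z=X+iY$ belong to one of them. The external field drops out of the relations

$$
\frac12\frac d{dt}|\Delta z|^2=-\gamma_\varepsilon\Delta X^2-\gamma_v\Delta Y^2+(X\Delta Y-Y\Delta X)\Delta u,\qquad \Delta\dot u=-\Delta Y-\alpha\Delta u.
$$

For a constant $c_0$ to be chosen, define

$$
V=|\Delta z|^2+c\,\Delta u^2,\qquad c=c_0-d,\qquad d=\frac{1-|z|^2}{2\gamma_v\gamma_\varepsilon}.
$$

By (3), $\dot c=(X-X^2)/\gamma_v-Y^2/\gamma_\varepsilon$. The mixed terms in $\dot V$ obey

$$
\begin{aligned}
2(X-c)\Delta Y\Delta u&\le\gamma_v\Delta Y^2+(X-c)^2\Delta u^2/\gamma_v,\\
-2Y\Delta X\Delta u&\le\gamma_\varepsilon\Delta X^2+Y^2\Delta u^2/\gamma_\varepsilon .
\end{aligned}
$$

The terms in $X^2$ and $Y^2$ cancel against $\dot c$, and we obtain

$$
\dot V\le-\gamma_\varepsilon|\Delta z|^2+\frac{\Delta u^2}{\gamma_v}\left[X(1-2c)+c^2-2\alpha\gamma_vc\right]. \tag{26}
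$$

The right side of (3) is at most $\gamma_\varepsilon(|z|-|z|^2)$, so $\limsup|z|\le1$. A strict inequality established on the disk $|z|\le1$ therefore holds along every trajectory at large times.

Suppose that the first condition in (24) holds, and take $c_0=-1$. Substituting $|\Delta z|^2=V+(1+d)\Delta u^2$ in (26) gives

$$
\dot V\le-\gamma_\varepsilon V+\frac{\Delta u^2}{\gamma_v}\Big\{d^2-(1-X)(3+2d)-\big[\gamma_v(\gamma_\varepsilon-2\alpha)-4\big](1+d)\Big\}.
$$

On the unit disk we have $0\le d\le1-|z|$, and hence $d^2\le1-X$. The expression in braces is thus strictly negative there. At large times, for some $k>0$,

$$
\dot V\le-\gamma_\varepsilon V-k\,\Delta u^2. \tag{27}
$$

Apply this to a bounded solution and its translate by $T$. There are two possibilities.

If $V$ is negative at some time after (27) takes effect, it stays negative. Then $\Delta u$ keeps one sign and $|\Delta z|<2|\Delta u|$. The bounded sequence $u(nT)$ is eventually monotone, so the increments of both $u(nT)$ and $z(nT)$ are summable.

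Otherwise $V\ge0$ at all large times. Then (27) shows that $e^{\gamma_\varepsilon t}V$ is bounded and that $\int^\infty e^{\gamma_\varepsilon t}\Delta u^2dt$ is finite. By the Cauchy–Schwarz inequality, $|\Delta z|+|\Delta u|$ is integrable. The equations are Lipschitz on bounded sets, so the value of this quantity at $nT$ is at most a constant times its integral over the preceding period. The increments are again summable.

In both cases the stroboscopic sequence converges to a fixed point of the period map.

Suppose next that only the second condition in (24) holds. Then $2\alpha\gamma_v\ge1$, and $0\le d\le1/10$ on the unit disk. Take $c_0=1/2$, so that $V$ is positive definite. The bracket in (26) is at most
$$2d+c^2-c=2d+d^2-\tfrac14<0.$$
Hence $V$ decays exponentially, and the increments are once more summable. This proves (C1).

#### 2. Chaos below the threshold

For the pendulum, the failure of one-dimensional behavior below critical damping was studied in Ref. [20]. For the SSL we construct a chaotic waveform directly.

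Let $\alpha=0$. Call a map of the $(z,u)$ space *attainable* if it is a limit, uniform on bounded sets, of evolution maps for piecewise constant fields. Compositions and limits of attainable maps are attainable. We need three such maps.

- *Free evolution* $\Phi_t$ is obtained with $E_{ext}=0$.
- *Inversion* $R(z,u)=(-z,u)$ is the limit of short pulses of area $\pi$.
- *Erasure* $\Pi(z,u)=(0,u)$ is obtained by applying a constant field $E_0$ for a time $t_1$, with $E_0t_1\in2\pi\mathbb Z$. As $E_0\to\infty$, the averaging principle in the rotating frame gives $(z,u)\to(e^{-\Gamma t_1}z,u)$. We then let $t_1\to\infty$.

These maps can *stretch* the $u$ axis. Start from $(0,u)$ and evolve freely for a short time $\sigma$. To leading order $X=\gamma_\varepsilon t$ and $Y=u\gamma_\varepsilon t^2/2$, so $\int Y\,dt=u\gamma_\varepsilon\sigma^3/6$.

Now invert and evolve for another time $\sigma$. To leading order $X=\gamma_\varepsilon(t-\sigma)$ and $Y=u\gamma_\varepsilon(t^2/2-\sigma t-\sigma^2/2)$, so $\int Y\,dt=-5u\gamma_\varepsilon\sigma^3/6$. Since $\dot u=-Y$, the composition $\Pi\Phi_\sigma R\Phi_\sigma\Pi$ acts as

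$$
u\to\left(1+\tfrac23\gamma_\varepsilon\sigma^3\right)u+O(\sigma^4).
$$

Repeat it $\lfloor3\ln\Lambda/(2\gamma_\varepsilon\sigma^3)\rfloor$ times and let $\sigma\to0$. This shows that $(z,u)\to(0,\Lambda u)$ is attainable for every $\Lambda>1$.

When $\gamma_v<2$, the same maps can also *fold* the axis. Write $\Pi\Phi_t\Pi(z,u)=(0,g_t(u))$. The function $g_t$ is odd, and $|g_t(u)-u|\le t$ because $|Y|\le1$. Linearizing about $u=0$, $z=1-e^{-\gamma_\varepsilon t}$, we find that $\xi(t)=g_t'(0)$ satisfies

$$
\ddot\xi+\gamma_v\dot\xi+(1-e^{-\gamma_\varepsilon t})\xi=0,\qquad \xi(0)=1,\quad\dot\xi(0)=0.
$$

The function $e^{\gamma_vt/2}\xi$ obeys an undamped oscillator equation whose squared frequency tends to $1-\gamma_v^2/4>0$. By Sturm comparison, $\xi(t_0)<0$ for some $t_0$. For $g=g_{t_0}$ there are consequently points $0<u_1<u_2$ with $g(u_1)<0<g(u_2)$.

Choose $\Lambda$ so large that $\Lambda g(u_1)<-u_2$ and $\Lambda g(u_2)>u_2$. Consider the two disjoint boxes
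$$B_\pm=\{|z|\le1,\ u_1\le\pm u\le u_2\}.$$
The attainable map $(z,u)\to(0,\Lambda g(u))$ sends each box into $|z|<1$, and sends its two end faces to opposite sides of the slab $|u|\le u_2$.

These are strict inequalities, so they hold for the evolution map of an actual field, which we repeat periodically. They survive a slight smoothing of the waveform. At $\alpha=0$ the mean of the field can be removed by shifting $u$, and the inequalities then also survive a small increase of $\alpha$.

Any curve in either box that joins its end faces contains, for each of $B_+$ and $B_-$, a subarc whose image crosses that box in the same way. By compactness, every infinite sequence of signs is the itinerary of an orbit. The period map thus has the full two-shift as a factor on a compact forward-invariant set. This proves (C2).

## IV. SUMMARY, DISCUSSION, AND CONCLUSION

We have proved that the dissipative balance equations of an ac-driven SSL have chaotic attractors, which establishes the main prediction of Ref. [3]. The results also revise the three requirements suggested there.

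Neither frequency condition is necessary. In Result A, both $\Omega/\omega_E$ and $\omega_s/\Omega$ can be arbitrarily small. In Result B, the frequencies are ordered as $\omega_s\gg\omega_0\gg\Omega$.

The weak-field chaos also differs in kind from the chaotic regions of Ref. [3], which are cut by channels of periodic locking. The trapping region of Result A contains no stable cycle, and none appears under a small change of parameters. The drive excites the cooperative mode parametrically at the even harmonic $N\Omega$. The delayed response of the pseudo-spin length, the same feedback that underlies the Hopf instability of Ref. [8], supplies the third Lorenz variable.

The damping condition is replaced by the bounds (24), which hold for every periodic field. For equal scattering rates and $\alpha=0$, the exact threshold over all periodic waveforms is $2\omega_E|w_0|^{1/2}$. At zero temperature this is ten times the value suggested by the monochromatic simulations of Ref. [3].

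Several questions remain open. Results A and B are asymptotic, and we have not estimated the constants implied by "sufficiently small" and "sufficiently large." They therefore do not certify any particular point in the plots of Ref. [3], or any particular sample. Nor do they show that the initially unexcited state lies in the basin of the attractors.

Result A relies on Tucker's computer-assisted theorem, and this is the only reason for the ratios in (5). The reduction (18) holds for all ratios, so a proof of a Lorenz attractor at other values of its coefficients would carry over to the corresponding ratios.

Finally, the waveform in (C2) is not sinusoidal. For a purely monochromatic field, (25) is an upper bound on the critical damping, and its exact value in that case is still unknown.
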